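\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\title{Polynomial Poisson algebras and algebraic energy equations for two
dimensional superintegrable systems with integrals of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every classical superintegrable system on an analytic Riemannian surface is
shown to have finitely many polynomial integrals which close in a polynomial
Poisson algebra. They generate all the polynomial integrals once a single
polynomial in the Hamiltonian is inverted. For a geodesic flow no inversion is
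needed. For a quantum superintegrable system, the energies of all unitary
representations above a fixed dimension are shown to satisfy one polynomial
equation $P(E,\ell)=0$, where $\ell$ is an integer. The quantum result holds
when the coefficients are algebraic in one of the two coordinates, and for
arbitrary potentials separating in Cartesian coordinates. The orders of the
integrals are arbitrary, and no closure relation is assumed.
\end{abstract}

\section{Introduction}

A Hamiltonian $H$ with two degrees of freedom is superintegrable if it has two
further independent integrals $A$ and $B$, polynomial in the momenta. The
oscillator and the Kepler problem are the standard examples, and many others
are surveyed in \cite{MPW}. For quadratic $A$ and $B$, Daskaloyannis
\cite{Das} described the quadratic Poisson algebra formed by $H$, $A$, $B$ and
$\{A,B\}$. He realized its quantum version by a deformed oscillator, and found
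that the energy of a representation of dimension $p+1$ is fixed by two
algebraic equations
\begin{equation}\label{eq:das}
\Phi(0,u,E)=0,\qquad \Phi(p+1,u,E)=0 .
\end{equation}

The closure of the classical algebra was assumed in \cite{Das}. It was later
proved for quadratic integrals \cite{KKM05,DY}. For higher orders it has been
verified in many families. Escobar-Ruiz, Azuaje and Gordiano \cite{EAG} obtain
a closed algebra in general, but from integrals which are built with local
canonical coordinates and need not be polynomial in the momenta. For polynomial
integrals, the closest general result is due to Matveev \cite{Mat}: for a
superintegrable geodesic flow, $\{A,B\}$ is an algebraic function of $H$, $A$
and $B$.

On the quantum side, equations (\ref{eq:das}) were extended to cubic algebras
by Marquette \cite{Mar}, and to algebras of any degree by Isaac and Marquette
\cite{IM}. These works treat systems with a second order integral, and they
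start from postulated commutation relations. Tempesta, Turbiner and Winternitz
\cite{TTW01} conjectured that all maximally superintegrable quantum systems in
flat space are exactly solvable. The evidence reviewed in \cite{TLW} consists
of individual models.

In this paper both parts of \cite{Das} are extended to integrals of arbitrary
order, with no postulated relations. Theorem \ref{th:cl} gives closure and
finite generation in the classical case. Its proof combines Matveev's dimension
count with the method of Zariski \cite{Z54,Z62} for rings of functions on
algebraic surfaces. Theorem \ref{th:q} gives the counterpart of the equation
obtained by eliminating $u$ from (\ref{eq:das}). It applies also to systems
with no second order integral, but it needs a hypothesis on the coefficients.
Its proof replaces the oscillator by the reproducing kernel of the
representation.

The classical theorem is stated in section \ref{sec:poisson} and proved in
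section \ref{sec:fg}. Section \ref{sec:assoc} states the quantum theorem and
finds differential equations for the kernel. The energy equation is derived in
section \ref{sec:reps}, and examples are given in section \ref{sec:ex}. Section
\ref{sec:disc} lists what remains open.

\section{Polynomial Poisson algebras}\label{sec:poisson}

Let $\Sigma$ be a connected real analytic surface, and let
\begin{equation}\label{eq:H}
H=g^{ij}p_ip_j+b^ip_i+W
\end{equation}
have real valued analytic coefficients, with $g$ positive definite. An
\emph{integral} is a polynomial $F$ in the momenta, with complex valued
meromorphic coefficients, such that $\{H,F\}=0$. Here meromorphic means locally
a quotient of real analytic functions. Let $R$ be the algebra of all integrals.
We assume that it contains functionally independent elements $H,A,B$.

Identities and divisibility can be tested in one coordinate rectangle. We fix
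one, with coordinates $x,y$, and denote its field of meromorphic functions by
$\cK$. Completing the square gives
\[
H=\xi\eta+U,\qquad \eta=\bar\xi,
\]
where $\xi$ has degree one in the momenta and $U\in\cK$. Put $k=\C(H)$ and
$\F=\cK(H)$. Since $\eta=(H-U)/\xi$, we have $\cK(p_1,p_2)=\F(\xi)$, and every
element of the algebra $kR$ is a Laurent polynomial $\sum_j c_j\xi^j$ over
$\F$. Its \emph{reduced degree} is the largest $|j|$ with $c_j\ne0$. Let
$R_m\subset kR$ consist of the elements of reduced degree at most $m$.

\begin{theorem}\label{th:cl}
There are finitely many integrals $F_1,\dots,F_r$, of reduced degrees
$d_1,\dots,d_r$, and a nonzero polynomial $\varphi$, with the following
properties.
\begin{itemize}
\item[(a)] For every $m$, the space $R_m$ is spanned over $\C(H)$ by the
monomials $F_1^{a_1}\cdots F_r^{a_r}$ with $\sum a_id_i\le m$.
\item[(b)] $\{F_i,F_j\}=P_{ij}(H,F_1,\dots,F_r)$, where the $P_{ij}$ are
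polynomials with constant coefficients.
\item[(c)] $R[\varphi(H)^{-1}]=\C[H,\varphi(H)^{-1},F_1,\dots,F_r]$.
\end{itemize}
If $b^i=W=0$, one can take $\varphi=1$. Thus the algebra of Killing tensors of a
superintegrable analytic surface is finitely generated.
\end{theorem}

We use the following known bound \cite[Theorem 8]{KM}: on a connected surface,
the Killing tensors of degree $j$ form a space of dimension at most
$(j+1)(j+2)/2$. The highest degree part of an integral is a Killing tensor.
Hence
\begin{equation}\label{eq:killing}
\dim_\C\{\text{integrals of degree}\le m\}\le\binom{m+3}{3}.
\end{equation}
The same bound holds for differential operators commuting with a quantum
Hamiltonian, by taking principal symbols.

Let $Q$ be the field of fractions of $R$. By a \emph{place} we mean a normalized
discrete valuation of $\F(\xi)$ which is trivial on $\F$. The places $\xi=0$ and
$\xi=\infty$ are called the \emph{ends}.

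\begin{lemma}\label{le:field}
\begin{itemize}
\item[(i)] $Q$ is a finite extension of $k(A,B)$, and $Q\cap\F=k$.
\item[(ii)] $R_m$ is the set of elements of $Q$ which have poles only at the
ends, of order at most $m$.
\item[(iii)] Let $F,G\in Q$ and let $\nu$ be a place. If $\nu(F),\nu(G)\ge0$,
then $\nu(\{F,G\})\ge0$. If $\nu$ is an end, then always
$\nu(\{F,G\})\ge\nu(F)+\nu(G)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first claim follows from the count used in \cite{Mat}. Let $\delta$
bound the degrees of $H,A,B$, and let $s$ integrals be linearly independent over
$k(A,B)$. Their products with the monomials of degree at most $m$ in $H,A,B$ are
$s\binom{m+3}{3}$ linearly independent integrals of degree at most
$\delta m+O(1)$. By (\ref{eq:killing}), $s\le\delta^3$. So $k(A,B)R$ is a finite
dimensional domain over $k(A,B)$, and therefore it equals $Q$.

For $F=F(x,y,H)\in\F$ we have $\{F,H\}=F_xH_{p_1}+F_yH_{p_2}$. The functions
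$H_{p_1},H_{p_2}$ are linearly independent over $\F$, because $\xi,\eta$ are.
Thus $\{F,H\}=0$ forces $F\in k$.

(ii) Let $F\in Q\cap\F[\xi,\xi^{-1}]$. We must show that a polynomial in $H$
with constant coefficients clears the denominator of $F$, viewed as a reduced
fraction in the momenta. Over the algebraic closure of $\cK$, each irreducible
factor $f$ of this denominator divides some $H-e$, with $e$ algebraic over
$\cK$. Since $\{F,H\}=0$, the factor $f$ divides $\{f,H\}$.

If $e\ne U$, then $H-e$ is irreducible. It divides $\{e,H\}$, which has degree
at most one, so $e$ is constant. If $e=U$, then $f$ is $\xi$ or $\eta$. As $H$
is real, each of $\xi,\eta$ then divides its own bracket with $H$. Hence
$\xi\eta$ divides $\{U,H\}$, and again $e$ is constant.

(iii) Use $x,y,\xi,H$ as coordinates. Since $F$ and $G$ commute with $H$, the
terms with a derivative in $H$ drop out of their bracket, and
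\begin{equation}\label{eq:bracket}
\{F,G\}=\sum_{u=x,y}\{u,\xi\}\,(F_uG_\xi-F_\xi G_u),\qquad \{u,\xi\}\in\cK .
\end{equation}
The derivations $\partial_x,\partial_y,\partial_\xi$ preserve every localization
of $\F[\xi]$. At $\xi=\infty$, the first two do not lower $\nu$, and the third
raises it by at least one. The other end is treated by using $\eta$ in place of
$\xi$.
\end{proof}

\section{Finite generation of the Poisson algebra}\label{sec:fg}

We first prove that the graded $k$-algebra $\bigoplus_{m\ge0}R_m$ is finitely
generated. This may be checked after extending the scalars to the algebraic
closure $\bar k$. Since $k$ is algebraically closed in $\F$, the algebras
$\F\otimes_k\bar k$ and $Q\otimes_k\bar k$ are fields. Lemma \ref{le:field}
persists under this extension, because intersections of subspaces and formula
(\ref{eq:bracket}) do. In the next three subsections the extension is
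understood. Standard facts on surfaces are taken from \cite{Laz}.

\subsection{A surface covered by rational curves}

Let $X$ be a smooth projective surface over $\bar k$ with function field $Q$.
Generators of $Q$ involve only finitely many elements of $\F$. Hence
$Q\subset\bar k(T)(\xi)$ for a smooth variety $T$ with $\bar k(T)\subset\F$.
After shrinking $T$, this inclusion defines a dominant morphism
\[
\gamma:T\times\mathbb{P}^1\longrightarrow X .
\]
Call a prime divisor of $T\times\mathbb{P}^1$ \emph{horizontal} if it dominates
$T$. The conditions in Lemma \ref{le:field}(ii) are conditions on the orders
along the horizontal divisors, and two of these divisors are the ends.

A divisor which $\gamma$ maps to a point lies in the critical locus of $\gamma$.
So there are only finitely many horizontal ones. By Abhyankar's inequality,
their valuations restrict to divisorial valuations of $Q$. After finitely many
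blow-ups of $X$, and a further shrinking of $T$, \emph{no horizontal divisor is
mapped to a point}.

Let $C$ be the image of $\{t\}\times\mathbb{P}^1$ for general $t$. It is a
rational curve, since $Q\not\subset\F$, and its deformations cover $X$. We claim
that $C^2>0$. Otherwise $C^2=0$, and two general members of the family are equal
or disjoint. A general point of $X$ then lies on exactly one member. The Chow
coordinates of that member give a nonconstant element of $Q\cap\F$, contrary to
Lemma \ref{le:field}(i).

The Hodge index theorem now has two consequences. First, the Albanese map of $X$
is constant, because it contracts $C$. Therefore
\begin{equation}\label{eq:q0}
H^1(X,\cO_X)=0 .
\end{equation}
Second, the set $\cN$ of irreducible curves $\Gamma$ with $C\cdot\Gamma=0$ is
finite, and its intersection matrix is negative definite. The irreducible curves
not in $\cN$ are exactly those which are dominated by a horizontal divisor.

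\subsection{The integrals as sections of a divisor}

Let $\Gamma\notin\cN$. For a horizontal divisor $Y$ dominating $\Gamma$, let
$e_Y$ be its multiplicity in $\gamma^*\Gamma$. Put $\delta_Y=1$ if $Y$ is an
end, and $\delta_Y=0$ otherwise. Define
\[
d_\Gamma=\min_Y\frac{\delta_Y}{e_Y},\qquad
D=\sum_{\Gamma\notin\cN}d_\Gamma\,\Gamma .
\]
The sum has at most two nonzero terms. By Lemma \ref{le:field}(ii), an element
$F\in Q$ lies in $R_m$ if and only if $\operatorname{div}F+mD$ is effective
outside $\cN$.

We use the usual negativity lemma. If a $\mathbb{Q}$-divisor is supported on a
negative definite set of curves, and meets each of them nonpositively, then it
is effective. Add to $D$ the unique $\mathbb{Q}$-divisor supported on $\cN$ for
which the sum $D'$ is orthogonal to $\cN$. By the negativity lemma, $D'\ge D$.
By the same lemma, $\operatorname{div}F+mD'$ is effective as soon as it is
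effective outside $\cN$. Thus $R_m=H^0(X,\lfloor mD'\rfloor)$.

The divisor $D'$ is big, because $A$ and $B$ are algebraically independent over
$k$. Let $D'=M+N$ be its Zariski decomposition \cite{Z62}. Here $M$ is a nef
$\mathbb{Q}$-divisor with $M^2>0$, the divisor $N$ is effective, $M$ is
orthogonal to every component of $N$, and
\begin{equation}\label{eq:sections}
R_m=H^0(X,\lfloor mM\rfloor)\qquad(m\ge0).
\end{equation}
We have $M\cdot\Gamma=0$ for every $\Gamma\in\cN$. This is known if $\Gamma$ is
a component of $N$, and otherwise $0\le M\cdot\Gamma=-N\cdot\Gamma\le0$. It
follows that $M\cdot D=M\cdot D'=M^2>0$.

\subsection{The Poisson bracket as an anticanonical divisor}

Three independent integrals cannot be in involution, so $\{A,B\}\ne0$. The
bracket is therefore a nonzero rational bivector field $\pi$ on $X$, and
$\operatorname{div}\pi\sim-K_X$. If $f,g$ are local coordinates at a general
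point of a curve $\Gamma$, then $\ord_\Gamma\pi=\ord_\Gamma\{f,g\}$. By Lemma
\ref{le:field}(iii), this order is nonnegative for $\Gamma\notin\cN$, and
positive for each component of $D$. Since $M$ is nef, orthogonal to $\cN$ and
positive on $D$, we obtain
\begin{equation}\label{eq:KM}
K_X\cdot M<0 .
\end{equation}

From here we follow a standard argument for rational surfaces, compare
\cite{TVV}. Let $Z$ be an effective divisor with $M\cdot Z=0$. By
(\ref{eq:KM}), $H^0(X,K_X+Z)=0$. By Serre duality, $H^2(X,\cO_X(-Z))=0$, and
then (\ref{eq:q0}) gives $H^1(Z,\cO_Z)=0$. Artin's theorem \cite[Theorem
1.7]{Art} states that, on such a $Z$, a line bundle of degree zero on every
component is trivial.

The curves orthogonal to $M$ form a finite negative definite set. Choose an
effective $Z$ supported on them which meets each of them negatively, with $Z=0$
if there are none. By Kodaira's lemma and Nakai's criterion, $aM-Z$ is ample for
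large $a$. Replacing $a$ and $Z$ by a common multiple, we may assume that $aM$
is integral, that $aM-Z$ is very ample, and that $H^1(X,aM-Z)=0$.

By Artin's theorem, $\cO(aM)|_Z$ has a nowhere vanishing section, and this
section lifts to $X$. So $|aM|$ has no base point on $Z$. It has none elsewhere,
because $aM-Z$ is very ample. The section ring of a $\mathbb{Q}$-divisor with a
base point free multiple is finitely generated. By (\ref{eq:sections}),
$\bigoplus R_m$ is finitely generated.

\subsection{Proof of Theorem \ref{th:cl}}

We return to the field $k=\C(H)$. Take homogeneous generators of $\bigoplus R_m$,
including $1\in R_1$, and clear their denominators in $H$. This gives integrals
$F_i$ satisfying (a).

By Lemma \ref{le:field}(iii), $\{F_i,F_j\}\in R_{d_i+d_j-1}$. So this bracket is
a polynomial over $k$ in the $F$'s, of weighted degree at most $d_i+d_j-1$. Let
$\chi(H)$ be a common denominator of the coefficients of all these polynomials.
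Replace each $F_i$ by $\chi(H)^{d_i}F_i$. Every coefficient is then multiplied
by a positive power of $\chi(H)$, which proves (b).

Put $R'=\C[H,F_1,\dots,F_r]$. We have $kR'=kR$, and after rescaling $A$ and $B$
by polynomials in $H$ we may assume $A,B\in R'$. The generic fibre of
$\operatorname{Spec}R'$ over the $H$-line is geometrically integral. Hence, for
all but finitely many $E\in\C$, the ring $R'/(H-E)$ is a domain of dimension two
\cite[9.7.7]{EGA}. Exclude also the finitely many $E$ for which $H-E$ is
reducible or divides $dH\wedge dA\wedge dB$. For the remaining $E$, the images
of $A$ and $B$ in the domain $\cK[p_1,p_2]/(H-E)$ are algebraically independent.
Therefore the map
\[
R'/(H-E)\longrightarrow\cK[p_1,p_2]/(H-E)
\]
is injective. This means that $F\in R$ and $(H-E)F\in R'$ imply $F\in R'$. So
(c) holds when $\varphi$ vanishes at the excluded values.

Finally let $b^i=W=0$. The homogeneous components of an integral are integrals,
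and their reduced degrees are not larger. We may thus choose the $F_i$ in (a)
homogeneous and not divisible by $H$. Then $d_i$ is the ordinary degree of
$F_i$. A homogeneous integral $F$ of degree $m$ lies in $R_m$. Expand it by (a),
clear denominators, and take the homogeneous part of the same degree as the
highest term on the side of $F$. This gives
\[
F=\sum_a c_a\,H^{(m-\sum a_id_i)/2}F_1^{a_1}\cdots F_r^{a_r},\qquad c_a\in\C,
\]
with nonnegative integer powers of $H$. So $R=\C[H,F_1,\dots,F_r]$, and (b)
holds automatically. \qed

\section{The associative algebra and its reproducing kernel}\label{sec:assoc}

Let $\Omega=I\times J$ be a coordinate rectangle with points $q=(x,y)$. Let
$H,A,B$ be differential operators with analytic coefficients on $\Omega$. The
operator $H$ has order two, with principal part $-g^{ij}\partial_i\partial_j$ for
a Riemannian metric $g$. All three are formally self-adjoint for the Riemannian
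area, and $[H,A]=[H,B]=0$. The system is \emph{superintegrable} if the monomials
$H^iA^jB^l$ are linearly independent. This holds, for instance, when the three
principal symbols are functionally independent.

A \emph{unitary level} of energy $E\in\mathbb{R}$ is a nonzero finite
dimensional space $V$ of solutions of $H\psi=E\psi$ on $\Omega$, invariant under
$A$ and $B$, with an inner product for which $A$ and $B$ are Hermitian. The
solutions are analytic by ellipticity. The main example is the restriction to
$\Omega$ of a finite dimensional eigenspace of $H$ on a connected analytic
surface, on which $A$ and $B$ act symmetrically. Irreducibility is not required.

We consider two classes of systems.
\begin{itemize}
\item[{\bf Case 1:}] The coefficients of $H,A,B$ are \emph{algebraic in $x$}.
That is, each satisfies a nontrivial polynomial equation whose coefficients are
polynomial in $x$ and analytic in $y$.
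\item[{\bf Case 2:}] $A=-\partial_x^2+W_1(x)$ and $H=A-\partial_y^2+W_2(y)$, with
arbitrary real analytic $W_1,W_2$.
\end{itemize}

\begin{theorem}\label{th:q}
Let $H,A,B$ be a superintegrable system in Case 1 or Case 2. There are an
integer $n_0$ and a polynomial $P(E,t)$, depending only on $H,A,B$, such that
$P(\cdot,t)\not\equiv0$ for every $t$, and every unitary level of dimension
$n>n_0$ satisfies
\begin{equation}\label{eq:energy}
P(E,\ell)=0\qquad\text{for some integer }\ell\ge n .
\end{equation}
\end{theorem}

So the energies of these levels are values at integers of finitely many
algebraic functions. They can accumulate only at the zeros of the leading
coefficient of $P$ in $t$. Moreover $n\le c|E|^s$ for large $|E|$, with
constants $c,s$.

It is enough to find a nonzero polynomial $P$ for which (\ref{eq:energy}) holds
for all unitary levels, apart from those of finitely many energies. Indeed, the
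exceptional energies $E_j$ are absorbed by factors $E-E_j$. We then remove from
$P$ its factors depending on $t$ alone, and take $n_0$ larger than their real
roots.

In the rest of this section we assume Case 1. For an orthonormal basis $\psi_i$
of a unitary level, put
\[
K(q;q')=\sum_{i=1}^n\psi_i(q)\,\overline{\psi_i(q')} .
\]
Write $a^*$ for the formal adjoint of an operator $a$, write $\bar a$ for its
complex conjugate, and put $a^t=\overline{a^*}$. If $a$ is a polynomial in $A$
and $B$, then $a^*$ acts on $V$ as the Hermitian adjoint of $a$. Therefore
\begin{equation}\label{eq:kernel}
(H_q-E)K=0,\qquad(\bar H_{q'}-E)K=0,\qquad(a_q-a^t_{q'})K=0 .
\end{equation}
These equations involve the level only through $E$. Let $\cO$ denote the ring of
analytic functions of $(y,q')\in J\times\Omega$.

\begin{lemma}\label{le:ode}
There are four nonzero ordinary differential operators, in $\partial_x$,
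$\partial_y$, $\partial_{x'}$ and $\partial_{y'}$ respectively, with
coefficients in $\cO[x,E]$, which annihilate the kernel of every unitary level,
apart from finitely many energies.
\end{lemma}

\begin{proof}
Treat $E$ as an indeterminate fixed by conjugation. Let $\cK$ now be the field
of meromorphic functions on $\Omega$ which are algebraic in $x$. Put
$\cD=\cK(E)[\partial_x,\partial_y]$ and $H_E=H-E$. Let $\mathcal A\subset\cD$ be
the $\C(E)$-algebra generated by $A$ and $B$. The principal symbol of $H$ is
$\xi\eta$, where $\xi$ is a linear form over $\cK$ and $\eta=\bar\xi$.

\emph{Step 1.} The operators $A^jB^l$ are linearly independent over $\C(E)$
modulo $\cD H_E$. Otherwise, clearing denominators gives
\[
d(E)\sum c_{jl}(E)A^jB^l=c\,H_E,\qquad 0\ne d=\sum d_sE^s\in\cK[E],
\]
where $c$ and the $c_{jl}$ are polynomial in $E$. Write the powers of $E$ on the
right and replace $E$ by $H$. We get $\sum_sd_sSH^s=0$, where
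$S=\sum A^jB^lc_{jl}(H)\ne0$. This is impossible, since the nonzero terms have
different orders.

\emph{Step 2.} For $0\ne a\in\mathcal A$ modulo $\cD H_E$, write $a=a_0+cH_E$
with $a_0$ of least order $m$. As $a$ commutes with $H_E$, the operator
$a_1=a-H_Ec$ satisfies $H_Ea_0=a_1H_E$. So $a_1$ has the same principal symbol
as $a_0$, and
\begin{equation}\label{eq:adj}
a^*=a_1^*+c^*H_E,\qquad a^t=a_1^t+c^t\bar H_E .
\end{equation}
If $m=0$, then $a_0$ is a function commuting with $H$, so $a_0\in\C(E)$. If
$m\ge1$, the symbol of $a_0$ modulo $\xi\eta$ has the form
$\alpha\xi^m+\tilde\alpha\eta^m$. The pair $(\alpha,\tilde\alpha)$ is nonzero
and depends only on $a$. Such pairs, together with zero, form a vector space
$G_m$ over $\C(E)$.

By Step 1, $\sum_{j\le m}\dim G_j$ grows at least quadratically. So
$\dim G_m\ge3$ for some $m\ge1$. By (\ref{eq:adj}), passing to $a^*$ conjugates
the two entries of a pair and exchanges them. The two projections of $G_m$
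therefore have equal dimension, which is at least two. Hence there are
$a,b\in\mathcal A$, with pairs $(\alpha,\tilde\alpha)$ and $(\beta,\tilde\beta)$
in $G_m$, such that $\alpha,\beta\neq0$ and $\alpha/\beta$ depends on $q$.

\emph{Step 3.} Let $\mathbb L$ be the field of those rational functions of $E$,
with coefficients meromorphic on $\Omega\times\Omega$, which are algebraic over
$\operatorname{Frac}(\cO)(x,E)$. Let $\mathcal J$ be the left ideal of
$\mathbb L[\partial_x,\partial_y,\partial_{x'},\partial_{y'}]$ generated by the
operators in (\ref{eq:kernel}). By (\ref{eq:adj}), a common zero $(p,p')$ of the
principal symbols of $\mathcal J$, over the algebraic closure of $\mathbb L$,
satisfies
\[
\xi\eta=\xi'\eta'=0,\qquad
\alpha\xi^m+\tilde\alpha\eta^m
=(-1)^m(\alpha'\xi'^m+\tilde\alpha'\eta'^m).
\]
Here primes denote evaluation at $(q',p')$. The corresponding equations for $b$,
$a^*$ and $b^*$ hold too.

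Suppose $\xi\ne0$. Then $\eta=0$, and one of $\xi',\eta'$ vanishes. So
$\alpha/\beta$ equals $\alpha'/\beta'$ or $\tilde\alpha'/\tilde\beta'$. This is
impossible, because the last two ratios do not depend on $q$. Thus $\xi=0$.
Exchanging $q$ and $q'$ gives $\xi'=0$, and using $a^*,b^*$ gives
$\eta=\eta'=0$.

The only common zero is therefore $p=p'=0$. Hence the quotient by $\mathcal J$
is finite dimensional over $\mathbb L$, and $\mathcal J$ contains a nonzero
ordinary operator in each of the four derivatives. The coefficients of such an
operator lie in a finite extension of $\operatorname{Frac}(\cO)(x,E)$. So it has
a nonzero left multiple, in the same derivative, with coefficients in
$\cO[x,E]$. The expressions of these four multiples through the generators of
$\mathcal J$ contain finitely many denominators. They remain valid for all but
finitely many numerical values of $E$.
\end{proof}

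\section{Finite dimensional representations and the energy
equation}\label{sec:reps}

In Case 1 the integer $\ell$ will be a sum of local exponents of one fixed
differential equation. This is the use of the Fuchs relation familiar from the
search for exponential solutions \cite[Chapter 4]{vdPS}. We need a version with
parameters.

\begin{lemma}\label{le:res}
Let $\cO_1$ be an integral domain of complex functions of a parameter $z$,
containing the constants, and let $L\in\cO_1[x][\partial_x]$ have positive
order. There are a nonzero $d\in\cO_1$ and a monic polynomial
$\varrho\in\cO_1[1/d][t]$ with the following property. Suppose that $d(z)\ne0$,
$w\in\C(x)$ and $L_z\exp\int w\,dx=0$. Then the residues of $w\,dx$ at $\infty$,
and at the zeros of the leading coefficient of $L_z$, are roots of $\varrho_z$.
\end{lemma}

\begin{proof}
Work over the algebraic closure of $\operatorname{Frac}\cO_1$. At one of the
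points in question, take the local parameter $\tau=x-x_0$ or $\tau=1/x$, and put
$\theta=\tau\partial_\tau$. Write $L=\sum c_{ij}\tau^i\theta^j$, a finite sum
with $i\in\mathbb Z$. For an integer $\mu\ge0$, let
$\chi_\mu(c)=\sum c_{ij}c^j$, summed over the nonzero terms which minimize
$i-\mu j$. This is a nonzero polynomial.

If $Lf=0$ and $\theta f/f=c\tau^{-\mu}+O(\tau^{1-\mu})$, then
$\theta^jf/f=c^j\tau^{-\mu j}+O(\tau^{1-\mu j})$, and so $\chi_\mu(c)=0$. For
large $\mu$ the polynomial $\chi_\mu$ is a monomial. This bounds the pole order
of $\theta f/f$. Starting from that bound, for each root $c$ of $\chi_\mu$
replace $\theta$ by $\theta+c\tau^{-\mu}$, lower $\mu$ by one, and repeat. The
roots found at $\mu=0$ include all possible residues.

The whole procedure involves finitely many elements algebraic over $\cO_1$.
Choose $d$ so that the nonzero ones, and their inverses, are integral over
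$\cO_1[1/d]$. Evaluation at any $z$ with $d(z)\ne0$ then extends to these
elements and commutes with the procedure. Take for $\varrho$ a monic polynomial
over $\cO_1[1/d]$ which vanishes at all the roots found at $\mu=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:q} in Case 1}

\emph{Step 1: data independent of the level.} We may assume that the four
operators of Lemma \ref{le:ode} have orders at least two. Let $\mathcal B$ be the
set of multi-indices whose entries are less than these four orders, and put
$\rho=|\mathcal B|$. Let $D_0\in\cO[x,E]$ be the product of the four leading
coefficients. By induction on the total order, every derivative of $K$ is a
combination of the $\partial^\alpha K$, $\alpha\in\mathcal B$, with fixed
coefficients in $\cO[x,E,1/D_0]$.

Introduce parameters $\lambda=(y,q_0,q_1)\in\Lambda=J\times\Omega\times\Omega$,
and let $\cO_\Lambda$ be the ring of analytic functions on $\Lambda$. The $2\rho$
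functions of $x$
\[
\partial^\alpha K(x,y;q_0),\qquad\partial^\alpha K(x,y;q_1),\qquad
\alpha\in\mathcal B,
\]
will be denoted by $Y_1,\dots,Y_{2\rho}$, in this order. They satisfy a fixed
system $\partial_xY=GY$. The entries of $G$ lie in $\cO_\Lambda[x,E,1/D_1]$,
where $D_1$ is the product of the values of $D_0$ at $q'=q_0$ and at $q'=q_1$.

For each $r\le\rho$, the exterior products $Y_{i_1}\wedge\dots\wedge Y_{i_r}$,
formed over $\C(x)$, satisfy the $r$-th exterior power of this system. The
successive derivatives of the list of all these products are given by fixed
formulas, and so they become linearly dependent. This yields one operator
$L\in\cO_\Lambda[x,E][\partial_x]$ of positive order which annihilates all of
them, whenever $D_1$ does not vanish identically in $x$.

Apply Lemma \ref{le:res} to $L$, with $\cO_1=\cO_\Lambda[E]$. Let $s$ be the
degree in $x$ of the leading coefficient of $L$. Form the product of the factors
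$t+r_1+\dots+r_j$, over all $j\le s+1$ and all choices of roots $r_i$ of
$\varrho$. Multiplying by a power of $d$, we get a nonzero polynomial
$\Pi(\lambda,E,t)\in\cO_\Lambda[E,t]$.

\emph{Step 2: choice of the parameters.} Fix a unitary level $V$ of dimension
$n$. Apart from finitely many energies, Lemma \ref{le:ode} applies, and neither
$d$ nor $D_1$ vanishes identically at its energy $E$. We claim that
\begin{equation}\label{eq:claim}
\Pi(\cdot,E,\ell)\equiv0\text{ on }\Lambda\quad\text{for some integer }
\ell\ge\frac{n}{2\rho}-1 .
\end{equation}
Suppose not. We can choose $(y,q_0)$ so that, for almost every $q_1$, the value
of $d$ is nonzero, $D_1$ is a nonzero polynomial in $x$, and
$\Pi(\lambda,E,\ell)\ne0$ for all these $\ell$. This only excludes countably many
proper analytic sets.

\emph{Step 3: a rational function of large degree.} Let $\cM$ be the
$\C(x)$-span of $Y_1,\dots,Y_\rho$. It contains all derivatives of $K$ at
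$(x,y;q_0)$. The functions $\overline{\psi_i}$ are analytic and linearly
independent, so the $q'$-derivatives of $K$ at $q_0$ span $V$. Hence $\cM$
contains the restrictions to the line $I\times\{y\}$ of all derivatives of all
elements of $V$. In particular it contains every $Y_i$, and it is closed under
$\partial_x$. Choose a basis $g_1,\dots,g_r$ of $\cM$ among $Y_1,\dots,Y_\rho$.

An analytic solution of $H\psi=E\psi$ is determined by its Cauchy data on the
line. So the map $V\to\cM\oplus\cM$ given by $\psi\mapsto(\psi,\partial_y\psi)$
is injective. One of its $2r$ coordinates in the basis $g_i$ is therefore a
$\C$-linear map $\psi\mapsto\phi_\psi\in\C(x)$ of rank at least $n/(2\rho)$.

Let $\mathfrak d$ be the smallest effective divisor on $\mathbb P^1$ which bounds
the poles of all the $\phi_\psi$. Then $\deg\mathfrak d\ge n/(2\rho)-1$. Outside
finitely many proper subspaces of $V$, the function $\phi_\psi$ is nonzero and
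has polar divisor $\mathfrak d$. The vectors $K(\cdot\,;q_1)$ depend analytically
on $q_1$ and span $V$. So for almost every $q_1$, the function
$\phi=\phi_{K(\cdot\,;q_1)}$ is nonzero and has $\deg\mathfrak d$ poles. Fix such
a $q_1$, satisfying also the conditions of Step 2.

\emph{Step 4: the residue theorem.} Put $e=g_1\wedge\dots\wedge g_r$. Replacing
one $g_i$ by $K(x,y;q_1)$, or by $\partial_yK(x,y;q_1)$, turns $e$ into
$\phi\,e$. Thus $L$ annihilates both $e$ and $\phi\,e$. Since $\bigwedge^r\cM$ is
one dimensional, $\partial_xe=we$ with $w\in\C(x)$. Put
$\tilde w=w+\phi'/\phi$. Then $L$ annihilates $\exp\int w\,dx$ and
$\exp\int\tilde w\,dx$.

Let $S$ consist of $\infty$ and the zeros of the leading coefficient of $L$. Put
$r_v=\Res_vw\,dx$ and $\tilde r_v=\Res_v\tilde w\,dx$. Then
$r_v-\tilde r_v=-\ord_v\phi$ is an integer. For $v\notin S$ the solutions of $L$
are holomorphic at $v$, so $r_v$ and $\tilde r_v$ are nonnegative integers.
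Hence the integer
\[
\ell=\sum_{v\notin S}r_v+\sum_{v\in S}\max(r_v-\tilde r_v,0)
\]
satisfies
\[
\ell\ \ge\ \sum_v\max(-\ord_v\phi,0)=\deg\mathfrak d\ \ge\ \frac n{2\rho}-1 .
\]
On the other hand $\sum_vr_v=0$. Therefore $\ell=-\sum_{v\in S}r'_v$, where
$r'_v=\tilde r_v$ if $r_v-\tilde r_v>0$, and $r'_v=r_v$ otherwise. Each $r'_v$ is
a root of $\varrho$ by Lemma \ref{le:res}, and $|S|\le s+1$. So
$\Pi(\lambda,E,\ell)=0$. This contradicts Step 2 and proves (\ref{eq:claim}).

Choose, once and for all, a point $\lambda_*$ with
$\Pi(\lambda_*,\cdot,\cdot)\ne0$, and put
\[
P(E,t)=\Pi\Big(\lambda_*,E,\frac t{2\rho}-1\Big).
\]
By (\ref{eq:claim}), $P(E,t)$ vanishes at the integer $t=2\rho(\ell+1)\ge n$.
\qed

\subsection{Proof of Theorem \ref{th:q} in Case 2}

This case uses ladder operators, as in \cite{Das,MSW}. Their existence is derived
here from superintegrability.

Put $H_2=H-A$. The principal symbol of an operator commuting with $A$ and $H_2$
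has constant coefficients. So such operators of order at most $m$ span a space of
dimension $O(m^2)$. Each of them therefore satisfies a nontrivial polynomial
relation with $A$ and $H$. It follows that $[A,B]\ne0$. It also follows, by
cancelling powers of $S$ in the relation, that every nonzero $S$ commuting with
$A$ and $H_2$ has a left multiple $\Phi_S(A,H)$, with $\Phi_S$ a nonzero
polynomial.

On operators commuting with $H$ we have $\ad_A=-\ad_{H_2}$. The first map does
not raise the order in $\partial_y$, and the second does not raise the order in
$\partial_x$. So the operators $\ad_A^jB$ have bounded order. By
(\ref{eq:killing}) they span a finite dimensional space $\mathcal W$. This space
is closed under adjoints, and its elements preserve every unitary level.

Choose an eigenvector $Z$ of $\ad_A$ in the nonzero space $\ad_A\mathcal W$, with
$[A,Z]=\omega Z$. Then $[A,Z^t]=-\omega Z^t$. So $Z^tZ$ is a nonzero operator
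commuting with $A$ and $H$, and the same is true of $(Z^*)^tZ^*$. Let $\Phi$ be
the product of the two corresponding polynomials $\Phi_S$, and let $\delta$ be
its degree in the first variable. If $0\neq\psi\in V$ satisfies $A\psi=u\psi$ and
is annihilated by $Z$ or by $Z^*$, then $\Phi(u,E)=0$. We exclude the finitely
many $E$ at which the leading coefficient of $\Phi$ vanishes. We may then assume
$\delta\ge1$, since otherwise the argument below leaves no level. Each eigenspace
of $A$ in $V$ has dimension at most four, because its elements solve a second
order equation in each variable.

On $\operatorname{End}V$ the map $\ad_A$ is diagonalizable with real eigenvalues.
If $\omega$ is zero or not real, $Z$ therefore vanishes on $V$. Then
$n\le4\delta$, and $P=\prod_{j=1}^{4\delta}(t-j)$ works.

If $\omega$ is real and nonzero, split the spectrum of $A$ on $V$ into maximal
progressions $u,u+\omega,\dots,u+p\omega$. The operator $Z^*$ annihilates the
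first eigenspace of each progression, and $Z$ annihilates the last. Hence
\begin{equation}\label{eq:two}
\Phi(u,E)=0,\qquad\Phi(u+p\omega,E)=0 ,
\end{equation}
which is a system of the form (\ref{eq:das}). There are at most $\delta$
progressions, so one of them has $4\delta(p+1)\ge n$. The resultant of
(\ref{eq:two}) with respect to $u$ is a nonzero polynomial in $(E,p)$, because
$\Phi$ has only finitely many roots over the algebraic closure of $\C(E)$.
Written in the variable $t=4\delta(p+1)$, it is the required $P$. \qed

\section{Energy equations for quantum superintegrable systems}\label{sec:ex}

The spectra of the standard models below are known. They serve to show the scope
of the hypotheses.

\subsection{Quadratic integrals}

The four potentials of \cite{Das} and their integrals have algebraic
coefficients, so they belong to Case 1. For the singular oscillator, the solution
of (\ref{eq:das}) found there is
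$E=\hbar\omega\,(2(p+1)\pm k_1\pm k_2)$. The product of these four linear
conditions is an equation of the form (\ref{eq:energy}), with $\ell=p+1$.

\subsection{Separable systems with an integral of higher order}

A system separating in polar coordinates belongs to Case 1, with $x=r$, as soon
as its operators are algebraic in $r$. The angular dependence may be arbitrary.
This includes the systems of \cite{TTW09,KKM11} with rational index, and it
allows angular potentials of Painlev\'e VI type, such as those of \cite{MP}. Case
2 allows Painlev\'e transcendents in both Cartesian variables.

\subsection{Systems without a second order integral}

The tetrahedral angular Calogero model on the sphere \cite{CL} has operators with
algebraic coefficients, and its basic integrals have order larger than two. The
realizations of \cite{Das,Mar,IM}, which diagonalize a second order integral, do
not address such systems. Case 1 places no restriction on the two orders.

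\subsection{The threshold $n_0$ is necessary}

Take
\[
H=-\partial_x^2-\partial_y^2+x^2+y^2,\quad A=-\partial_x^2+x^2-1,\quad
B=-iA(x\partial_y-y\partial_x)A .
\]
This system is superintegrable and belongs to both cases. For any real $E$, the
functions $e^{-x^2/2}f(y)$ with $-f''+y^2f=(E-1)f$ form a two dimensional unitary
level, on which $A=B=0$. Thus levels of small dimension can exist at every
energy.

\section{Discussion}\label{sec:disc}

Polynomial closure of the classical integrals, which was an assumption in
\cite{Das}, follows from superintegrability in every order. For the quantum
systems of Theorem \ref{th:q}, the reduction of the energy spectrum to an
algebraic equation needs no closure relation at all. In this generality the
conclusions are less explicit than those of \cite{Das}. There is no closed
formula for the relations or for $P$, and a root of (\ref{eq:energy}) need not be
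an eigenvalue. Theorem \ref{th:q} establishes the algebraic form of the energies
expected from the conjecture of \cite{TTW01}, for the stated systems and for
levels of dimension larger than $n_0$. It does not construct the invariant flag
of polynomials which is also part of exact solvability.

The following questions are not settled here.
\begin{itemize}
\item In the presence of a potential, we have not shown that the polynomial
$\varphi$ of Theorem \ref{th:cl} can be removed. The difficulty is confined to
finitely many energies.
\item We have not removed the hypothesis on the coefficients from Theorem
\ref{th:q}. The proof of Lemma \ref{le:ode} gives a system of finite rank for the
kernel in general. The residue theorem, however, needs an algebraic direction.
\item In (\ref{eq:das}) the integer is the dimension of the representation. In
(\ref{eq:energy}) it is only known to be at least the dimension. It is natural to
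ask whether equality can be arranged for irreducible levels.
\item The proof of Theorem \ref{th:cl} uses commutative geometry, and it does not
give finite generation of the algebra of quantum integrals.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{MPW} W. Miller Jr., S. Post and P. Winternitz, J. Phys. A {\bf 46}
(2013) 423001.
\bibitem{Das} C. Daskaloyannis, \emph{Quadratic Poisson algebras for two
dimensional classical superintegrable systems and quadratic associative algebras
for quantum superintegrable systems}, arXiv:math-ph/0003017.
\bibitem{KKM05} E. G. Kalnins, J. M. Kress and W. Miller Jr., J. Math. Phys.
{\bf 46} (2005) 053509.
\bibitem{DY} C. Daskaloyannis and K. Ypsilantis, J. Math. Phys. {\bf 47} (2006)
042904.
\bibitem{EAG} A. M. Escobar-Ruiz, R. Azuaje and J. C. Gordiano,
\emph{Two-dimensional classical superintegrable systems: polynomial algebra of
integrals}, arXiv:2506.17519.
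\bibitem{Mat} V. S. Matveev, \emph{Real-analyticity of 2-dimensional
superintegrable metrics and solution of two Bolsinov--Kozlov--Fomenko
conjectures}, arXiv:2501.18485.
\bibitem{Mar} I. Marquette, \emph{Polynomial associative algebras for quantum
superintegrable systems with a third order integral of motion},
arXiv:math-ph/0701065.
\bibitem{IM} P. S. Isaac and I. Marquette, \emph{On realizations of polynomial
algebras with three generators via deformed oscillator algebras},
arXiv:1402.3361.
\bibitem{TTW01} P. Tempesta, A. V. Turbiner and P. Winternitz, J. Math. Phys.
{\bf 42} (2001) 4248.
\bibitem{TLW} A. V. Turbiner, J. C. L\'opez Vieyra and P. Winternitz,
\emph{Quantum two-dimensional superintegrable systems in flat space:
exact-solvability, hidden algebra, polynomial algebra of integrals},
arXiv:2512.24045.
\bibitem{Z54} O. Zariski, Bull. Sci. Math. {\bf 78} (1954) 155.
\bibitem{Z62} O. Zariski, Ann. of Math. {\bf 76} (1962) 560.
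\bibitem{KM} B. Kruglikov and V. S. Matveev, Nonlinearity {\bf 29} (2016) 1755.
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer,
2004.
\bibitem{TVV} D. Testa, A. V\'arilly-Alvarado and M. Velasco, Math. Ann.
{\bf 351} (2011) 95.
\bibitem{Art} M. Artin, Amer. J. Math. {\bf 84} (1962) 485.
\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique
IV}, part 3, Publ. Math. IH\'ES {\bf 28} (1966).
\bibitem{vdPS} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear
Differential Equations}, Springer, 2003.
\bibitem{MSW} I. Marquette, M. Sajedi and P. Winternitz, \emph{Two-dimensional
superintegrable systems from operator algebras in one dimension},
arXiv:1810.05793.
\bibitem{TTW09} F. Tremblay, A. V. Turbiner and P. Winternitz, J. Phys. A
{\bf 42} (2009) 242001.
\bibitem{KKM11} E. G. Kalnins, J. M. Kress and W. Miller Jr., SIGMA {\bf 7}
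(2011) 031.
\bibitem{MP} I. Marquette and A. J. L. Parr, \emph{Generalized ladder operators
and construction of families of superintegrable systems with Painlev\'e VI},
arXiv:2611.17117.
\bibitem{CL} F. Correa and O. Lechtenfeld, \emph{The tetrahexahedric angular
Calogero model}, JHEP {\bf 10} (2015) 191.
\end{thebibliography}

\end{document}
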